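\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Xb}{\bar{X}}
\newcommand{\pa}{\partial}
\newcommand{\ddb}{\partial\bar{\partial}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\bf\large UNIVERSALITY OF THE INFRARED K\"AHLER POTENTIAL\\[1mm]
IN N=2 LANDAU-GINZBURG MODELS}\\
\vspace{2cm}
ABSTRACT
\end{center}
\begin{quote}
We study the one-loop Wilsonian flow of the K\"ahler potential in the two-dimensional $N=2$ model with superpotential $gX^k$, $k\geq 3$, keeping the field-dependent mass. We prove that under this flow every smooth positive K\"ahler metric stays smooth and positive and tends to one and the same infrared fixed point. No tuning, symmetry or condition at infinity is needed. The fixed-point metric is positive and complete, and a unique nonsingular trajectory joins it to the free field. At large $k$ the critical exponents reproduce the dimensions of the primary superfields of the $A_{k-1}$ minimal model, including the nonchiral ones.
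\end{quote}
\vfill
\end{titlepage}

Two-dimensional $N=2$ Landau-Ginzburg theories are expected to forget their kinetic term at long distances. The superpotential $gX^k$ is not renormalized, and it alone should determine the infrared limit, the $A_{k-1}$ minimal model \cite{LG}. Much of the evidence comes from quantities that do not depend on the K\"ahler potential, such as the chiral ring and the elliptic genus \cite{Witten}, and from integrable scattering theories \cite{FI}. Less is known about the K\"ahler potential itself. Grisaru and Zanon \cite{GZ} solved the one-loop $\sigma$-model flow for a three-parameter family of metrics and obtained the central charge of the minimal model. However, they had to tune an invariant of the flow to the value $2/k$, their fixed point has a negative kinetic term, and a singularity of the metric separates it from the ultraviolet. Higashijima and Itou \cite{HI} found the rotationally symmetric fixed points of the same flow. There the anomalous dimension is a free parameter, and the metric is singular whenever it is positive. (Functional renormalization group studies which include the superpotential have treated the two-point function in two dimensions \cite{SFB}, and fixed-point metrics numerically in three dimensions or near the upper critical dimensions \cite{FWZ}.) We know of no earlier proof that a running K\"ahler potential reaches a fixed point from general initial data, or even from $X\Xb$. In this paper we give one for the one-loop Wilsonian flow.

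The essential step is to keep the mass $W''$ in the loop. It is absent from the $\sigma$-model $\beta$-function, but it dominates precisely where the metric of ref.~\cite{GZ} is negative. We first construct the fixed point, and then show that it attracts every positive metric. Next we compute the critical exponents and the central charge, and finally we follow the flow back to the free field.

We use the normalizations of ref.~\cite{GZ} and the action
\begin{equation}
{\cal S}=\int d^2x\,d^4\theta\;K(X,\Xb)+\Big[\int d^2x\,d^2\theta\;W(X)+{\rm h.c.}\Big],
\qquad W=gX^k,\quad k\geq 3 .
\end{equation}
In a constant background, the one-loop supergraphs with any number of insertions of $K_{X\Xb}$ and $W''$ sum to the known expression (cf.~\cite{oneloop})
\begin{equation}
\Delta K=\int\frac{d^2p}{(2\pi)^2}\,\frac{1}{p^2}
\left[2\ln K_{X\Xb}+\ln\Big(1+\frac{|W''|^2}{p^2K_{X\Xb}^2}\Big)\right],
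\qquad \Delta W=0 .
\end{equation}
(A numerical factor in front of $|W''|$ can be absorbed in $g$.) We integrate over one momentum shell at a time \cite{WH}, using at each step the current $K$ and dropping terms with more superspace derivatives. With the cutoff $\mu=\mu_0e^{-\tau}$ this gives
\begin{equation}\label{flow}
\pa_\tau G=\frac12\,\pa_X\pa_{\Xb}\ln(G^2+M^2),\qquad
G\equiv\pi K_{X\Xb},\qquad M\equiv\frac{\pi|W''|}{\mu}.
\end{equation}
For $M=0$ this is the flow studied in refs.~\cite{GZ,HI}. Our proofs concern eq.~(\ref{flow}) and involve no further approximation.

We choose $\mu_0$ so that $M=\frac{k^2}{4}e^{\tau}|X|^{k-2}$, and we set
\begin{equation}
\lambda=\frac2k,\qquad z=e^{\tau/k}X=\sqrt{u}\,e^{i\varphi},\qquad
h(z,\tau)=e^{-\lambda\tau}G(X,\tau)=\pi K_{z\bar z}.
\end{equation}
In these variables the equation is autonomous,
\begin{equation}\label{h}
\pa_\tau h=\ddb\,\Phi(h)-\lambda\,\pa_u(uh),\qquad
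\Phi(h)=\frac12\ln(h^2+m^2),\qquad m=\frac{k^2}{4}\,u^{\frac k2-1}.
\end{equation}
Here $\pa=\pa_z$, and $\pa_u$, also denoted by a prime, is taken at fixed $\varphi$. By a solution we always mean a smooth, strictly positive one. We shall prove the following statements.

\medskip
\noindent (i) {\em For every $k\geq3$ there is a stationary solution $h_*(u)$, which is real analytic and complete on the whole plane.}

\smallskip
\noindent (ii) {\em Every smooth positive metric on the plane, given at $\tau_0$, is the initial value of exactly one solution, which exists for all $\tau\geq\tau_0$. As $\tau\to\infty$ it converges to $h_*$ with all derivatives, uniformly for $z$ in compact sets. The convergence is exponential if the initial metric is polynomially bounded.}

\smallskip
\noindent (iii) {\em For each angular momentum $j$ the flow linearized at $h_*$ has discrete exponents $\Delta_{0,j}=|j|/k<\Delta_{1,j}<\cdots$. As $k\to\infty$ one has $k\Delta_{n,j}\to\frac12[l(l+2)-j^2]$, with $l=2n+|j|$.}

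\smallskip
\noindent (iv) {\em There is exactly one solution for $-\infty<\tau<\infty$ such that $G\to1$ uniformly as $\tau\to-\infty$.}
\medskip

We begin with the fixed point. On functions of $u$ we have $\ddb=\pa_uu\pa_u$, so a stationary solution regular at the origin obeys $\Phi'=\lambda h$. We define
\begin{equation}
Y=\frac{e^{-\Phi}}{\lambda},\qquad \tan\chi=\frac mh,\qquad s=\sin\chi=\lambda mY .
\end{equation}
The fixed-point condition is then of first order,
\begin{equation}\label{ode}
Y'=-\sqrt{1-\frac{k^2}{4}\,u^{k-2}\,Y^2}=-\cos\chi,\qquad h=\frac{\cos\chi}{\lambda Y}.
\end{equation}
We need a solution with $Y>0$ and $s<1$ for all $u\geq0$. Note that
\begin{equation}\label{touch}
s'=m'/m>0\qquad\hbox{wherever } s=1 .
\end{equation}
Let $Y_L$ be the solution with $Y_L(L)=0$. When we integrate towards smaller $u$, eq.~(\ref{touch}) prevents $s$ from reaching $1$, so $Y_L$ exists on $[0,L]$. Solutions do not cross, and therefore $Y_L$ increases with $L$. Since $|Y_L'|\leq1$ and $Y_L\leq1/(\lambda m)$, the $Y_L$ converge locally uniformly to a solution with $Y>0$ and $s\leq1$ on $[0,\infty)$. A point with $s=1$ would be a maximum of $s$, which eq.~(\ref{touch}) excludes. Thus $s<1$, the right-hand side of eq.~(\ref{ode}) is analytic along the solution, and we obtain a positive analytic metric $h_*$. Its K\"ahler potential is
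\begin{equation}\label{Kstar}
K_*=\frac{k}{2\pi}\int_0^{z\bar z}\frac{du}{u}\,\ln\frac{Y(0)}{Y(u)} .
\end{equation}

To find the behaviour at large fields we put $\xi=u^{k/2}$ and $\rho=\lambda^2uh_*$. The equation $\Phi'=\lambda h$ becomes
\begin{equation}
\rho\,\xi\frac{d\rho}{d\xi}=\rho^2-(\xi^2+\rho^2)(1-\lambda-\rho).
\end{equation}
If $\rho\geq1-\lambda$ at some point, then $\xi\,d\rho/d\xi\geq\rho^2$ from there on, and $\rho$ diverges at finite $\xi$. Hence $\rho<1-\lambda$, and at fixed $\rho$ the right-hand side decreases with $\xi$. If it were nonpositive at some point it would therefore be negative afterwards, and the $\xi^2$ term would drive $\rho$ to zero at finite $\xi$. So it is positive, which gives $0<1-\lambda-\rho<\xi^{-2}$, that is
\begin{equation}\label{cyl}
uh_*=\frac{k(k-2)}{4}+O(u^{-k}).
\end{equation}
The metric is asymptotic to a cylinder and is complete, which proves (i). At large fields it corresponds to the potential $\ln z\ln\bar z$ of ref.~\cite{GZ}, but with a positive coefficient.

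For large $k$ the solution becomes explicit. From $s(1)<1$ we have $Y(1)<\lambda$, so $Y\leq1-u+\lambda$ on $[0,1]$. Inserting this in $s=\frac k2u^{k/2-1}Y$ gives $\int_0^1s\,du\leq2\lambda$. Since $\cos\chi\geq1-s$, we conclude that
\begin{equation}\label{Ybound}
|Y-(1-u)|\leq\frac4k,\qquad s\leq k\,u^{\frac k2-1}\qquad(0\leq u\leq1).
\end{equation}
Uniformly on compact subsets of the unit disc we then have, to leading order in $k$,
\begin{equation}\label{bell}
K_{*\,z\bar z}\simeq\frac{k}{2\pi}\,\frac{1}{1-z\bar z},\qquad
K_*\simeq\frac{k}{2\pi}\,{\rm Li}_2(z\bar z).
\end{equation}
This is the metric of the $SU(2)/U(1)$ coset description of the minimal model \cite{MMS}. Here its level is fixed by the degree of the superpotential, and at any finite $k$ the mass removes its singularity at $|z|=1$.

\vspace{2cm}

We turn to the flow from an arbitrary metric. We need two standard facts about quasilinear parabolic equations in divergence form \cite{LSU}. First, if a solution of eq.~(\ref{h}) lies between two positive constants on a cylinder in $(z,\tau)$, then all its derivatives are bounded on any smaller cylinder, up to the initial time if the data are smooth. Second, the Dirichlet problem on a disc, with smooth compatible positive data, is solvable whenever such a two-sided bound holds a priori. We call $h$ a subsolution or a supersolution if it satisfies eq.~(\ref{h}) with $\leq$ or $\geq$. On bounded domains these can be compared by the ordinary maximum principle.

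We first obtain two-sided bounds which do not depend on $\tau$. Let $h$ be a solution on the closed disc $u\leq R$, with $R>1$, for $\tau\geq\tau_0$. Since $\ln m$ is harmonic for $z\neq0$, any positive function $h$ satisfies
\begin{equation}\label{id}
\ddb\,\Phi(h)=\cos^2\!\chi\;\ddb\ln h+2\sin^2\!\chi\cos^2\!\chi\;|\pa\ln(m/h)|^2 .
\end{equation}
For $h_+=H/(R-u)^2$ with $H\geq1$ this gives
\begin{equation}\label{upper}
\ddb\,\Phi(h_+)\leq\ddb\ln h_++|\pa\ln h_+|^2+\frac{4|\pa m|^2}{h_+^2}\leq\frac{C(k,R)}{(R-u)^2},
\end{equation}
whereas $(uh_+)'\geq H/(R-u)^2$. For large $H$, $h_+$ is thus a supersolution which lies above the initial data and diverges at $u=R$. Hence $h\leq h_+$ at all times.

For the lower bound we solve eq.~(\ref{ode}) with a large initial value $Y(0)=Y_0>2$. Since $Y\geq Y_0-1$ while $u\leq1$, $s$ reaches $1$ at some $u_1<1$. The corresponding stationary metric is positive for $u<u_1$, vanishes at $u_1$, and does not exceed $1/[\lambda(Y_0-1)]$. For large $Y_0$ it lies below $h$ initially, and therefore always. This bounds $h$ from below for $u\leq u_1/2$. On the annulus $u_1/2\leq u\leq R$ we take $h_-=\delta\,(R-u)/u$, for which
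\begin{equation}
\ddb\,\Phi(h_-)-\lambda(uh_-)'=\frac12\,\ddb\ln\Big(1+\frac{h_-^2}{m^2}\Big)+\lambda\delta=\lambda\delta+O(\delta^2).
\end{equation}
For small $\delta>0$ this is a subsolution, and it lies below $h$ at $\tau_0$ and on both boundary circles. Hence $h\geq h_-$.

We conclude that on each disc $u\leq R'<R$ the solution stays for all time between two positive constants. Apart from $k$, $R$ and $R'$, these depend only on the extreme values of the initial data on $u\leq R$. The existence statement in (ii) follows. Indeed, the same barriers, with $R=L+1$ and constants adjusted to the boundary values, allow us to solve the Dirichlet problem on $u\leq L$ for all times. On any fixed disc the bounds are independent of $L$ for large $L$, so a subsequence converges smoothly to a solution on the plane.

Uniqueness and convergence both follow from a weighted $L^1$ estimate. (The way in which it avoids conditions at infinity is adapted from the work of Herrero and Pierre on fast diffusion \cite{HP}.) Let $h_1$ be a smooth positive subsolution and $h_2$ a smooth positive supersolution, and define
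\begin{equation}
D=\max(h_1-h_2,0),\qquad a=\frac{\Phi(h_1)-\Phi(h_2)}{h_1-h_2}>0 .
\end{equation}
The function $a$ is an average of $h/(h^2+m^2)$, so $a\leq1/(2m)$. There are therefore positive constants such that $a\leq A$ everywhere and $a\geq a_0$ for $u\leq1$. They depend only on two-sided bounds for $h_1$ and $h_2$ on the unit disc. They exist on any finite time interval, and for two solutions they can be chosen for all $\tau\geq\tau_0$. The triangle inequality for $\sqrt{h^2+m^2}$ gives in addition
\begin{equation}\label{sub}
aD\leq\ln(1+D/m)\leq\sqrt{D/m}.
\end{equation}
Kato's inequality \cite{Kato} states that $\ddb\max(f,0)\geq{\bf 1}_{f>0}\,\ddb f$ as distributions. We apply it to $f=\Phi(h_1)-\Phi(h_2)$. For any $C^2$ weight $\psi(u)\geq0$ of compact support we find
\begin{equation}\label{kato}
\frac{d}{d\tau}\int d^2z\,D\psi\leq\int d^2z\,D\,[\,a(u\psi')'+\lambda u\psi'\,].
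\end{equation}
We choose $\beta=\lambda/(4A)$ and, for $R\geq\max(2,4/\beta)$,
\begin{equation}
\psi=v^{\nu},\qquad v=\max(1-u/R,0),\qquad\nu=\beta R .
\end{equation}
Then $\psi'=-\beta v^{\nu-1}$ and $\psi''\leq\beta^2v^{\nu-2}$, so the integrand on the right of eq.~(\ref{kato}) is at most
\begin{equation}
-\beta(a+\lambda u)\,v^{\nu-1}D+\beta^2u\,v^{\nu-2}\,aD .
\end{equation}
For $u\leq R/2$ we have $v\geq\frac12$, and the second term is at most $\frac12\beta\lambda u\,v^{\nu-1}D$. For $u\geq R/2$ we use eq.~(\ref{sub}) and
\begin{equation}
\beta^2u\,v^{\nu-2}\sqrt{D/m}\leq\frac12\beta\lambda u\,v^{\nu-1}D+\frac{\beta^3u}{2\lambda m}\,v^{\nu-3}.
\end{equation}
In this region $v\leq\frac12$ and $m\geq1$. The last term therefore integrates to at most $\eta_R=CR^22^{-\beta R}$, with $C$ independent of $R$. Finally $v^{\nu-1}\geq\psi$, and $\beta(a+\frac12\lambda u)\geq\kappa\equiv\beta\min(a_0,\frac12\lambda)$. Thus $I_R=\int d^2z\,D\psi$ obeys $dI_R/d\tau\leq-\kappa I_R+\eta_R$, and
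\begin{equation}\label{main}
I_R(\tau)\leq e^{-\kappa(\tau-\tau_0)}I_R(\tau_0)+\frac{\eta_R}{\kappa}.
\end{equation}
The constants $\beta$ and $\kappa$ do not depend on $R$. As $R\to\infty$, $\eta_R$ tends to zero and $\psi$ increases to $e^{-\beta u}$.

If $h_1\leq h_2$ at $\tau_0$, eq.~(\ref{main}) with $R\to\infty$ shows that $h_1\leq h_2$ at all later times. This is a comparison principle on the whole plane, and it implies uniqueness. Now let $h$ be any solution, and apply eq.~(\ref{main}) to the pairs $(h,h_*)$ and $(h_*,h)$. Since $I_R(\tau_0)$ is finite whatever the growth of the data, we have
\begin{equation}
\limsup_{\tau\to\infty}\int d^2z\,|h-h_*|\,\psi\leq\frac{2\eta_R}{\kappa}.
\end{equation}
The left side increases with $R$ and the right side tends to zero, so $h\to h_*$ in $L^1$ on every disc. For polynomially bounded data we may take $R\to\infty$ first, with the result
\begin{equation}
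\int d^2z\,|h(\tau)-h_*|\,e^{-\beta u}\leq e^{-\kappa(\tau-\tau_0)}\int d^2z\,|h(\tau_0)-h_*|\,e^{-\beta u}.
\end{equation}
On each disc all derivatives of $h$ are bounded uniformly in $\tau$. Interpolation therefore turns convergence in $L^1$ into uniform convergence of all derivatives, and it preserves exponential decay. This proves (ii). In particular $h_*$ is the only fixed point, with or without rotational symmetry. Along every trajectory the running anomalous dimension satisfies
\begin{equation}\label{gamma}
\gamma(\tau)\equiv\frac12\,\pa_\tau\ln G(0,\tau)=\frac1k+\frac12\,\pa_\tau\ln h(0,\tau)\;\longrightarrow\;\frac1k .
\end{equation}

We can now place the trajectories of ref.~\cite{GZ}. After a constant rescaling of $X$, those with positive metric at the origin read
\begin{equation}
h=\frac k2\,\frac{1+\epsilon}{(1-u)(1+\epsilon u)},\qquad\epsilon=e^{-4\tau/k}.
\end{equation}
They solve eq.~(\ref{h}) with $m$ omitted. The limit taken there is at fixed $X$, so that $u\to\infty$, $\epsilon u\to0$ and $h\simeq-k/(2u)$. The negative kinetic term thus arises in the region $m\gg|h|$. At fixed $u<1$ the same expression tends to the positive metric (\ref{bell}). The tuning of ref.~\cite{GZ} makes the singular circle move together with the threshold $|W|\sim\mu$, and in eq.~(\ref{flow}) the threshold selects this rate by itself.

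The convergence proof extends to any holomorphic superpotential $W=gX^k+O(X^{k+1})$. Near the origin we define a holomorphic coordinate $\tilde X$ by
\begin{equation}
\tilde X^{k/2}=\int_0^X dX\,\sqrt{\pi W''/\mu_0}.
\end{equation}
Multiplying both $G$ and $M$ by $|dX/d\tilde X|^2$ shifts $\ln(G^2+M^2)$ by a harmonic function. In terms of $\tilde X$, eq.~(\ref{flow}) is therefore exactly the equation for the monomial. A fixed neighbourhood of $\tilde X=0$ contains any given disc $u\leq R$ from some time on, and eq.~(\ref{main}) can be applied from that time, with $\beta$ and $\kappa$ fixed by the bounds on the unit disc. Hence every solution defined for all late times near the critical point converges to $h_*$. For entire $W$ such a solution exists whenever the initial metric has a positive infimum, as it does for $K=X\Xb$. In fact the Dirichlet construction applies again in the variable $X$: by eqs.~(\ref{id}) and (\ref{upper}), constants are subsolutions of eq.~(\ref{flow}), and $H(\tau)/(R-X\Xb)^2$ is a supersolution if $H$ grows fast enough.

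We come now to the critical exponents. From here on $Y$ and $\chi$ refer to the fixed point. We write $h=h_*+\ddb f$, so that $f$ is a perturbation of the K\"ahler potential. Since $h_*/(h_*^2+m^2)=\lambda Y\cos\chi$, the linearized flow is
\begin{equation}
\pa_\tau f=-\lambda{\cal L}f,\qquad{\cal L}=-S\,\ddb+u\pa_u,\qquad S=Y\cos\chi .
\end{equation}
A mode which decays as $e^{-\Delta\tau}$ corresponds to a superfield of dimension $\Delta$. Let $P(u)=\exp(-\int_0^udu/S)$. On functions $f=w(u)e^{ij\varphi}$ we take ${\cal L}$ to be the self-adjoint operator given by the form and the norm
\begin{equation}\label{forms}
E(w)=\int_0^\infty du\,P\Big(uw'^2+\frac{j^2}{4u}w^2\Big),\qquad
\|w\|^2=\int_0^\infty du\,|P'|\,w^2 ,
\end{equation}
defined on all $w$ for which both are finite. By eq.~(\ref{Ybound}), as $k\to\infty$ the functions $Y$, $S$ and $P$ tend to $1-u$ and $|P'|$ tends to $1$, uniformly on compact subsets of $[0,1)$. For $u\geq1$ we have $S<\lambda$, so $P\leq e^{-(u-1)/\lambda}$. The limiting problem is thus eq.~(\ref{forms}) on $[0,1]$ with $P=1-u$.

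We must show that no norm escapes to large $u$. We integrate by parts, use $2P|ww'|\leq\frac12|P'|w^2+2SPw'^2$, and note that $S\leq Y(u_0)$ for $u\geq u_0$. This gives
\begin{equation}\label{tail}
\int_{u_0}^\infty du\,|P'|\,w^2\leq2P(u_0)\,w(u_0)^2+\frac{4Y(u_0)}{u_0}\,E(w).
\end{equation}
Consider a sequence of functions with bounded $E$ and bounded norm, either at fixed $k$ or with $k\to\infty$. Put $u_\infty=\infty$ in the first case and $u_\infty=1$ in the second. By Rellich's theorem a subsequence converges on $u<u_\infty$, locally in $L^2$ and pointwise for $u>0$, to a function $w$ of finite norm. Since $\int dP/P$ diverges at $u_\infty$, the limiting $Pw^2$ tends to zero along some sequence $u_0\to u_\infty$. So does the limiting $Y(u_0)/u_0$. By eq.~(\ref{tail}), norms and scalar products therefore converge along the subsequence.

At fixed $k$ this compactness shows that the spectrum is discrete. It is simple for each $j$, because only one solution is regular at the origin. The function $u^{|j|/2}$ is a normalizable eigenfunction without nodes, so it is the lowest mode, and $\Delta_{0,j}=|j|/k$. These modes are the chiral and antichiral fields $z^{|j|}$ and $\bar z^{|j|}$, which do not change the metric. All other modes have $\Delta>|j|/k$ and are irrelevant.

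The limiting operator $-(1-u)\ddb+u\pa_u$ acts triangularly on the functions $u^{l/2}e^{ij\varphi}$, $l=|j|+2n$, with diagonal entries $\frac14[l(l+2)-j^2]$. Its eigenfunctions are $u^{|j|/2}$ times polynomials, and they are complete in $L^2(0,1)$. Because of the factor $u(1-u)$ in $E$, they produce no boundary terms against any function of finite $E$ and norm. The diagonal entries are therefore the min-max values of the limiting problem. Using the first $n+1$ eigenfunctions as trial functions at finite $k$, we see that $\limsup\Delta_{n,j}/\lambda$ is at most the corresponding entry. Conversely, by the compactness just shown, the first $n+1$ eigenfunctions at finite $k$ converge along subsequences to orthonormal functions, and $E$ is lower semicontinuous on their span. So $\liminf\Delta_{n,j}/\lambda$ is at least that entry. We obtain
\begin{equation}\label{spec}
\Delta_{n,j}=\frac{l(l+2)-j^2}{2k}+o\Big(\frac1k\Big),\qquad l=2n+|j|,
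\end{equation}
which proves (iii). The first term is the exact dimension of the Neveu-Schwarz primary $(l,j)$ of the diagonal $A_{k-1}$ model, where $l\leq k-2$ \cite{BFK}. Each primary occurs once, and there are no other modes at this order. In particular the leading rotationally symmetric correction to scaling has exponent $4/k$, in agreement with the thermodynamic Bethe ansatz of ref.~\cite{FI}.

The central charge follows by a standard argument \cite{Witten,SW}. Since $K_*$ depends only on $z\bar z$, the fixed-point action has a chiral R-symmetry under which $X$ has charge $1/k$, even if the initial action did not. This charge equals the dimension found in eq.~(\ref{gamma}), as it must for a chiral primary. Once this symmetry is identified with the $U(1)$ of the superconformal algebra, $c$ is given by its anomaly. The two fermions have opposite chiralities and charges $\frac1k-1$ and $\frac1k$. In units in which a free chiral superfield has $c=1$,
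\begin{equation}
c=\Big(1-\frac1k\Big)^2-\frac1{k^2}=1-\frac2k .
\end{equation}

It remains to reach the ultraviolet. We return to the variable $X$ and put $\alpha=2/(k-2)\leq2$. For a metric $G=Z\geq1$ independent of $X$, eq.~(\ref{id}) with $\tan\chi=M/Z$ gives
\begin{equation}
0\leq\frac12\,\pa_X\pa_{\Xb}\ln(Z^2+M^2)
=\frac{(k-2)^2}{2}\,\sin^2\!\chi\cos^2\!\chi\,\Big(\frac{k^2e^\tau\cot\chi}{4Z}\Big)^{\alpha}
\leq\alpha\,C_k\,e^{\alpha\tau}
\end{equation}
for some constant $C_k$. Thus $1$ is a subsolution of eq.~(\ref{flow}) and $1+C_ke^{\alpha\tau}$ is a supersolution. By the comparison principle, the solution which equals $1$ at $\tau_0$ lies between them, and it increases as $\tau_0$ is lowered. Its limit for $\tau_0\to-\infty$ is a solution at all scales, with
\begin{equation}
1\leq G(X,\tau)\leq1+C_k\,e^{\alpha\tau}.
\end{equation}
Let $h$ and $\tilde h$ correspond to any two solutions with $G\to1$ uniformly. For every $\delta>0$ we have $h(\tau+\delta)\leq\tilde h(\tau)\leq h(\tau-\delta)$ at very negative $\tau$. Since eq.~(\ref{h}) is autonomous, comparison extends these inequalities to all $\tau$. Letting $\delta\to0$ proves (iv). The same inequalities show that $h$ decreases with $\tau$ at every point. The free field is therefore joined to the fixed point (\ref{Kstar}) by a monotonic trajectory of smooth positive metrics.

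Statements (i)--(iv) are not a construction of the full quantum field theory. At large $k$ the curvature is of order $1/k$ at any fixed $|z|<1$, so higher $\sigma$-model loops are suppressed there. We do not control the terms omitted from eq.~(\ref{flow}) near and beyond $|z|=1$, or at small $k$, and details such as the coefficient in eq.~(\ref{cyl}) should not be regarded as universal. The agreement of eq.~(\ref{spec}) with the exact nonchiral dimensions, which supersymmetry does not protect, is evidence that these terms do not affect the spectrum at leading order in $1/k$. Our estimates are special to one superfield, and the corresponding problem for several coupled fields remains open.

\end{document}
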